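\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{prop}{Proposition}

\def\x{{\sf x}}
\def\C{{\sf C}}

\title{On $k$-connected deorientations and rooted orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove that, for every fixed $k \geq 2$, it is NP-hard to find the fewest
  arcs whose deorientation makes a digraph $k$-arc-connected, or
  $k$-vertex-connected. This settles the cases left open by Bang-Jensen,
  H\"orsch and Kriesell \cite{BHK}. For $k \geq 2$, we also show that it is
  NP-complete to decide whether a simple graph has a rooted
  $k$-vertex-connected orientation.
\end{abstract}

\section*{Introduction}

To \emph{deorient} an arc $uv$ of a digraph is to replace it by an undirected
edge or, equivalently for connectivity, to add the opposite arc $vu$. The
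theorem of Lucchesi and Younger \cite{LY} gives the least number of arcs that
must be deoriented to obtain a strongly connected digraph, and an optimal set
can be found in polynomial time \cite{Frank1981}. Two related operations are
well understood for every $k$: one can find in polynomial time the fewest arcs
to reverse \cite{Frank1982}, or the fewest arbitrary new arcs to add
\cite{Frank1992}, in order to reach $k$-arc-connectivity. The corresponding
question for deorientations has remained open (see \cite[Chapter 14]{BJG}, and
\cite{BJY} for tournaments).
\begin{prob}\label{deorP}
  Let $k \geq 2$. Can one find in polynomial time the fewest arcs whose
  deorientation makes a given digraph $k$-arc-connected (respectively,
  $k$-connected)?
\end{prob}
The closest earlier result is due to Bang-Jensen, H\"orsch and Kriesell
\cite{BHK}, who proved that the vertex version is NP-hard for $k \geq 3$. They
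left open the vertex version for $k=2$ and the arc version for all $k \geq 2$.

Our second question concerns undirected graphs. A graph has an orientation with
$k$ arc-disjoint dipaths from a root $r$ to every other vertex if and only if it
has $k$ edge-disjoint spanning trees; this follows from Edmonds' theorem
\cite{Edmonds}. When the dipaths must be internally disjoint we speak of a
\emph{rooted $k$-connected} orientation.
\begin{prob}\label{rootP}
  Let $k \geq 2$. Can one decide in polynomial time whether a given graph with a
  given root has a rooted $k$-connected orientation?
\end{prob}
Kir\'aly and Lau \cite{KL} gave a sufficient condition for the variant in which
the dipaths may share terminal vertices. Without a root, the existence of a
$k$-connected orientation can be decided in polynomial time for $k=2$ by a
theorem of Thomassen \cite{Thomassen}, and is NP-complete for $k \geq 3$ by a
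theorem of Durand de Gevigney \cite{DdG}. For mixed graphs, H\"orsch and Szigeti
\cite{HS} proved hardness already for $k=2$. We know of no earlier answer to
Problem \ref{rootP} for any $k \geq 2$.

We answer both problems in the negative for every $k \geq 2$, assuming
$P \neq NP$. The optimum in Problem \ref{deorP} is even hard to approximate
within some constant factor, for oriented graphs of maximum degree $2k+1$.
Problem \ref{rootP} is NP-complete for simple graphs. In particular, Thomassen's
theorem has no rooted counterpart. Both problems are polynomial for $k=1$, so
their complexity is now determined for all $k$.

The method comes from \cite{DdG}. There, vertices of the smallest possible
degree force the edges of a cycle to be oriented all in the same direction, so
that the cycle stores a Boolean value. A gadget built around a small cut then
passes this value to a clause vertex. We keep this scheme. The gadgets of
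\cite{DdG} need $k \geq 3$; we replace them by gadgets that work for $k=2$, and
for deorientations the forcing comes from degrees combined with a tight budget.

Section \ref{pre} fixes the notation and gives the facts common to both
reductions. Section \ref{deor} treats Problem \ref{deorP} and shows that the
Lucchesi--Younger theorem does not extend to $k \geq 2$. Section \ref{root}
treats Problem \ref{rootP}.

\section{Preliminaries}\label{pre}

Digraphs have no loops but may have parallel arcs. An \emph{oriented graph} is a
digraph with at most one arc between any two vertices. Let $D=(V,A)$ be a
digraph and $X \subseteq V$. We write $\rho_D(X)$ and $\delta_D(X)$ for the
numbers of arcs entering and leaving $X$. An \emph{in-neighbor} of $X$ is the
tail of an arc entering $X$. We call $D$ \emph{$k$-arc-connected} if
$\delta_D(X) \geq k$ for every nonempty $X \neq V$, and \emph{$k$-connected} if
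$|V|>k$ and deleting fewer than $k$ vertices always leaves a strongly connected
digraph. The second property implies the first. For $F \subseteq A$, let $D^F$
be obtained from $D$ by adding a \emph{new arc} $vu$ for each arc $uv$ of $F$.

Let $D$ be an oriented graph with a root $r$. For $X \subseteq V-r$, let
$\mu_D(X)$ be the number of arcs from $r$ to $X$ plus the number of in-neighbors
of $X$ other than $r$. By Menger's theorem \cite{Menger}, $D$ is rooted
$k$-connected if and only if $\mu_D(X) \geq k$ for every nonempty
$X \subseteq V-r$. This holds for every root when $D$ is $k$-connected.

Both reductions force their variables by means of the following observation,
which underlies the constructions of \cite{DdG}.
\begin{prop}\label{cycle}
  Suppose that some of the edges of a cycle are oriented and that every vertex
  of the cycle is the head of an arc. Then all the edges are oriented and they
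  form a circuit.
\end{prop}
\begin{proof}
  There are as many edges as vertices. Hence every edge is oriented and every
  vertex has indegree exactly $1$.
\end{proof}

For $n \geq 2k+1$, let $Q_n$ be the oriented graph on $\mathbb{Z}_n$ with arcs
from each $i$ to $i+1,\dots,i+k$. It is $k$-connected: after the deletion of
fewer than $k$ vertices, each remaining vertex still has an arc to the next one
in the cyclic order.

We use these digraphs in a standard way to pass from arcs to vertices. Let
$D=(V,A)$ be a digraph. Replace each vertex $v$ by a copy $K_v$ of $Q_n$, where
$n=\max\{2k+1,\rho_D(v)+\delta_D(v)\}$. Replace each arc $uv$ by an arc from
$K_u$ to $K_v$ in such a way that no two of these arcs have a common end. We
identify these arcs with $A$, and call the result $I$ an \emph{inflation} of
$D$. It is an oriented graph in which each vertex is incident to at most $2k+1$
arcs.
\begin{prop}\label{inflation}
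  If $D^F$ is $k$-arc-connected then $I^F$ is $k$-connected. If $I^{F'}$ is
  $k$-arc-connected then so is $D^{F' \cap A}$.
\end{prop}
\begin{proof}
  The second statement follows by contracting each $K_v$. For the first, let $Z$
  be a set of fewer than $k$ vertices of $I$. Each $K_v-Z$ is nonempty and
  strongly connected, and $Z$ meets fewer than $k$ arcs of $A$. Let $X$ be a
  nonempty proper subset of $V$. An arc and its opposite cannot both leave $X$,
  so the arcs leaving $X$ in $D^F$ come from at least $k$ distinct arcs of $A$.
  One of them avoids $Z$. Hence $I^F-Z$ is strongly connected.
\end{proof}

An instance of \textsc{$3$-Sat-$5$} is a conjunction of clauses in which each
clause has three literals on distinct variables and each variable appears in
exactly five clauses.
\begin{theo}[Feige \cite{Feige}]\label{gap}
  There is a constant $\eta>0$ for which it is NP-hard to distinguish
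  satisfiable instances of \textsc{$3$-Sat-$5$} from instances in which every
  assignment leaves at least a fraction $\eta$ of the clauses unsatisfied.
\end{theo}

From now on $\Pi$ is an instance of \textsc{$3$-Sat-$5$} with $m$ clauses. A
\emph{pair} $(\C,\x)$ always consists of a clause $\C$ and a variable $\x$ that
appears in $\C$. There are $3m$ pairs.

For each variable $\x$ take a cycle $\Delta_\x$ on five vertices $v^i_\x$,
$i \in \mathbb{Z}_5$, and associate its edges bijectively with the five pairs
$(\C,\x)$. Suppose that $(\C,\x)$ is associated with the edge
$v^{i-1}_\x v^i_\x$. We put $f^\C_\x=v^{i-1}_\x$ and $t^\C_\x=v^i_\x$ if $\x$
appears positively in $\C$, and we exchange the two names if $\x$ is negated.

An assignment turns each $\Delta_\x$ into a circuit, directed from $v^{i-1}_\x$
to $v^i_\x$ if $\x$ is true and the other way if $\x$ is false. Conversely, a
choice of circuits defines an assignment. Under this correspondence,
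\begin{equation}
  \begin{gathered}
    \textrm{the literal of $\x$ in $\C$ is true if and only if}\\
    \textrm{the edge of $(\C,\x)$ is directed from $f^\C_\x$ to $t^\C_\x$.}
  \end{gathered}
  \tag{$\star$}
\end{equation}
Finally, we take a vertex $w^\C$ for each clause $\C$ and denote by $W$ the set
of these vertices. We omit the indices $\C$ and $\x$ when a single pair is under
consideration.

\section{Deorientations}\label{deor}

The following theorem answers Problem \ref{deorP}.
\begin{theo}\label{deorTheo}
  There is a constant $\varepsilon>0$ such that the following holds for every
  $k \geq 2$. Given an oriented graph $D$ of maximum degree at most $2k+1$ and a
  positive integer $\ell$, it is NP-hard to distinguish between these two cases:
  \begin{itemize}
    \item $D^F$ is $k$-connected for some set $F$ of at most $\ell$ arcs;
    \item $|F| \geq (1+\varepsilon)\ell$ whenever $D^F$ is $k$-arc-connected.
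  \end{itemize}
  In particular, it is NP-complete to decide whether deorienting at most $\ell$
  arcs can make a digraph $k$-arc-connected (respectively, $k$-connected).
\end{theo}

By Proposition \ref{inflation} we may work with arc-connectivity and use
parallel arcs. Fix $k \geq 2$. We define a digraph $D_k=D_k(\Pi)=(V,A)$ with the
following two properties.
\begin{prop}\label{complete}
  If $\Pi$ is satisfiable then $D_k^F$ is $k$-arc-connected for some set $F$ of
  $6m$ arcs.
\end{prop}
\begin{prop}\label{sound}
  If $D_k^F$ is $k$-arc-connected then $|F| \geq 6m$, and some assignment leaves
  at most $5(|F|-6m)$ clauses of $\Pi$ unsatisfied.
\end{prop}

The vertex set $V$ consists of a vertex $r$, the set $W$, the vertices $v^i_\x$
and, for each pair $(\C,\x)$, a set $U^\C_\x=\{p^\C_\x,q^\C_\x,z^\C_\x\}$ of
three new vertices, called the \emph{$(\C,\x)$-gadget}. The edges of the cycles
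$\Delta_\x$ do not belong to $D_k$; each of them is represented by its gadget.
The arcs are listed below with their multiplicities.
\begin{center}
  \begin{tabular}{l|c|c|c|c}
    multiplicity & $k$ & $k-1$ & $k-2$ & $1$ \\ \hline
    for each $w \in W$ & $rw$ & $wr$ & & \\
    for each $v=v^i_\x$ & $vr$ & $rv$ & & \\
    for each pair & $rz,\ zp,\ qz$ & $pz,\ zq$ & $zr$ & $tp,\ qw,\ fz,\ qp$
  \end{tabular}
\end{center}
The multiplicities are chosen so that, in $D_k$,
\begin{equation}\label{tight}
  \delta(w)=\rho(v)=\delta(p)=\rho(q)=\delta(U)=k-1
\end{equation}
for every $w \in W$, every $v=v^i_\x$ and every gadget $U=\{p,q,z\}$.

Each assignment $\Omega$ defines a set $F(\Omega)$ of $6m$ arcs as follows. For
each pair whose literal is true we take $tp$ and $qw$, which gives the new arcs
$pt$ and $wq$. For each pair whose literal is false we take $fz$ and $qp$, which
gives the new arcs $zf$ and $pq$. By ($\star$), each gadget sends a new arc to
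the head of its edge in the circuit $\Delta_\x$. Hence every vertex $v^i_\x$
receives a new arc from a vertex of type $p$ or $z$.

Most of the cut conditions hold whether or not $\Omega$ satisfies $\Pi$.
\begin{prop}\label{almost}
  Let $\Omega$ be an assignment, let $D'=D_k^{F(\Omega)}$ and let $X$ be a
  nonempty subset of $V-r$. Then $\rho_{D'}(X) \geq k$. If $X \not\subseteq W$
  then also $\delta_{D'}(X) \geq k$.
\end{prop}
\begin{proof}
  If $X$ contains a vertex of type $w$ or $z$ then it receives $k$ arcs from
  $r$. Otherwise, if $X$ contains a vertex $p$ then it receives the $k$ arcs
  $zp$. In the remaining case $X$ has only vertices of types $v$ and $q$. A
  vertex $v$ receives $k-1$ arcs from $r$ and a new arc from a vertex of type
  $p$ or $z$. A vertex $q$ receives $k-1$ arcs from $z$ and a new arc from $w$
  or $p$. All these arcs enter $X$, so $\rho_{D'}(X) \geq k$.

  Now suppose that $X \not\subseteq W$ and $\delta_{D'}(X)<k$. Because of the
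  arcs $vr$, the set $X$ contains no vertex of type $v$. Hence it meets a gadget
  $\{p,q,z\}$.

  Assume first that $z \notin X$. Because of the arcs $qz$ we have $q \notin X$,
  and so $p \in X$. Then $X$ is left by the $k-1$ arcs $pz$ and by one of the
  new arcs $pt$ and $pq$, a contradiction.

  Thus $z \in X$, and $p \in X$ because of the arcs $zp$. The $k-2$ arcs $zr$
  and one of the new arcs $pt$ and $zf$ leave $X$. Since $k \geq 2$, the digraph
  also contains the dipath $zqwr$. It uses none of those $k-1$ arcs, and one of
  its arcs leaves $X$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{complete}]
  Let $\Omega$ satisfy $\Pi$ and let $D'=D_k^{F(\Omega)}$. By Proposition
  \ref{almost}, it remains to show that $\delta_{D'}(X) \geq k$ for every
  nonempty $X \subseteq W$. Take $w^\C \in X$. This vertex sends $k-1$ arcs to
  $r$. Since $\C$ has a true literal, it also sends a new arc to a vertex of
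  type $q$.
\end{proof}

The converse rests on (\ref{tight}). If $D_k^F$ is $k$-arc-connected, then $F$
contains an arc entering each set of outdegree $k-1$ and an arc leaving each set
of indegree $k-1$.
\begin{proof}[Proof of Proposition \ref{sound}]
  For each gadget $U=\{p,q,z\}$, let $A_1(U)$ be the set of arcs of $D_k$
  leaving $q$, and let $A_2(U)$ be the set of arcs of $D_k$ entering $U$. Thus
  $A_1(U)$ consists of the arcs $qz$, $qp$ and $qw$, and $A_2(U)$ consists of
  the arcs $rz$, $tp$ and $fz$. These $6m$ sets are pairwise disjoint and, by
  (\ref{tight}), $F$ meets all of them. Choose $F_0 \subseteq F$ consisting of
  exactly one arc from each set. Then $d=|F \setminus F_0|=|F|-6m \geq 0$.

  The \emph{block} of a variable $\x$ is the union of its five gadgets and its
  five vertices $v^i_\x$. Call $\x$ \emph{spoiled} if an arc of
  $F \setminus F_0$ has an end in its block. Call a clause $\C$ \emph{spoiled}
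  if it contains a spoiled variable or if an arc of $F \setminus F_0$ joins $r$
  and $w^\C$. Each arc either meets exactly one block or joins $r$ to a vertex
  of $W$. Hence at most $5d$ clauses are spoiled.

  Let $\x$ be a variable that is not spoiled, so that every arc of $F$ meeting
  its block lies in $F_0$. For each gadget of $\x$, orient the associated edge
  of $\Delta_\x$ towards $t$ if $tp \in F$, and towards $f$ if $fz \in F$. At
  most one of these cases occurs, since both arcs lie in $A_2(U)$. By
  (\ref{tight}), $F$ contains an arc leaving each vertex $v^i_\x$. The arcs
  $v^i_\x r$ are not in $F_0$, so this arc is of type $tp$ or $fz$. Hence every
  vertex of $\Delta_\x$ is a head, and $\Delta_\x$ is a circuit by Proposition
  \ref{cycle}. Give $\x$ the corresponding value. Give arbitrary values to the
  spoiled variables.

  Let $\C$ be a clause that is not spoiled. By (\ref{tight}), $F$ contains an
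  arc entering $w^\C$. The arcs $rw^\C$ are neither in $F_0$ nor in
  $F \setminus F_0$. So $F$ contains the arc $qw$ of some $(\C,\x)$-gadget $U$,
  and $\x$ is not spoiled. Since $qw$ and $qp$ both lie in $A_1(U)$, we have
  $qp \notin F$. The arcs $zp$ are not in $F_0$, so they are not in $F$ either.
  But $F$ contains an arc entering $p$, by (\ref{tight}). Therefore $tp \in F$,
  and the literal of $\x$ in $\C$ is true by ($\star$). Hence only spoiled
  clauses can be unsatisfied.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deorTheo}]
  Let $D$ be an inflation of $D_k(\Pi)$, and put $\ell=6m$ and
  $\varepsilon=\eta/30$. The digraph $D$ can be built in polynomial time. If
  $\Pi$ is satisfiable then the first case holds, by Propositions
  \ref{complete} and \ref{inflation}. Suppose that every assignment leaves at
  least $\eta m$ clauses unsatisfied, and let $D^F$ be $k$-arc-connected. By
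  Propositions \ref{inflation} and \ref{sound},
  \[
    |F| \geq |F \cap A| \geq 6m+\eta m/5=(1+\varepsilon)\ell.
  \]
  Theorem \ref{gap} gives the hardness. Both decision problems belong to NP,
  since connectivity can be tested in polynomial time.
\end{proof}

A \emph{fractional $k$-deorientation} of $D=(V,A)$ is a weighting of $A$ by
numbers in $[0,1]$ such that, for every nonempty $X \neq V$, the arcs entering
$X$ have total weight at least $k-\delta_D(X)$. For $k=1$, the Lucchesi--Younger
theorem says that the minimum total weight is attained by an integral weighting.
By Proposition \ref{sound} and the next fact, this fails in $D_k(\Pi)$ for every
$k \geq 2$ and every unsatisfiable $\Pi$.
\begin{prop}
  The digraph $D_k(\Pi)$ has a fractional $k$-deorientation of total weight
  $6m$.
\end{prop}
\begin{proof}
  Give weight $1/2$ to the arcs $tp$, $qw$, $fz$ and $qp$ of each gadget, and
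  weight $0$ to all other arcs. This is the average of the incidence vectors of
  $F(\Omega)$ and $F(\Omega')$ for two complementary assignments. By Proposition
  \ref{almost}, only the nonempty sets $X \subseteq W$ need to be checked. Such
  a set has outdegree at least $k-1$ and is entered by at least three arcs of
  weight $1/2$.
\end{proof}

\section{Rooted orientations}\label{root}

We turn to Problem \ref{rootP}.
\begin{theo}\label{rootTheo}
  For every $k \geq 2$, it is NP-complete to decide whether a simple graph with
  a given root has a rooted $k$-connected orientation.
\end{theo}

We first encode $\Pi$ in a mixed graph $M=M(\Pi)$, which has both edges and
arcs, and then replace its arcs by undirected gadgets. The vertex set of $M$ is
the union of a set $T$ and a set $S$ of \emph{sources}. An orientation of the
edges of $M$ is called \emph{good} if every nonempty subset of $T$ has at least
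two in-neighbors.
\begin{prop}\label{mixed}
  The mixed graph $M$ has a good orientation if and only if $\Pi$ is
  satisfiable.
\end{prop}

The set $T$ consists of $W$, the vertices $v^i_\x$ and three new vertices
$p,q,z$ for each pair $(\C,\x)$. For each pair we add
\[
  \textrm{the edges } fp,\ pz,\ zt,\ qw
  \quad \textrm{and the arcs } pq,\ qp,\ zq.
\]
The path $fpzt$ replaces the edge $ft$ of $\Delta_\x$, and we keep the name
$\Delta_\x$ for the resulting cycle of length $15$. Let $T_0$ be the set of
vertices of types $v$, $z$ and $w$. For each vertex of $T_0$ we add a source of
its own and an arc from this source to the vertex. This completes $M$.

\begin{proof}[Proof of Proposition \ref{mixed}]
  Consider a good orientation. Each vertex of $\Delta_\x$ is the head of exactly
  one arc of $M$, and its only edges are those of $\Delta_\x$. It has two
  in-neighbors, so one of these edges is directed towards it. By Proposition
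  \ref{cycle} each $\Delta_\x$ is a circuit, and this defines an assignment. Let
  $\C$ be a clause. The vertex $w^\C$ has an in-neighbor other than its source,
  so for some pair $(\C,\x)$ the edge $qw$ is directed towards $w$. The only
  possible in-neighbors of $\{p,q\}$ are then $z$ and $f$. Hence $fp$ is
  directed towards $p$, and $\C$ is satisfied by ($\star$).

  Conversely, take a satisfying assignment and orient the cycles $\Delta_\x$
  accordingly. Direct the edge $qw$ of a pair towards $w$ if its literal is
  true, and towards $q$ otherwise. Let $X$ be a nonempty subset of $T$. If
  $|X \cap T_0| \geq 2$ then two sources are in-neighbors of $X$.

  Suppose that $|X \cap T_0|=1$. Then one source is an in-neighbor of $X$. Every
  vertex of $T_0$ can be reached inside $T$ from all the vertices of some
  circuit $\Delta_\x$; for a vertex $w$, use the dipath $zqw$ of a true literal.
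  This circuit has several vertices in $T_0$, so it is not contained in $X$.
  Hence $X$ also has an in-neighbor in $T$.

  Suppose finally that $X \cap T_0=\emptyset$, and take a pair for which $X$
  meets $\{p,q\}$. If only $q$ is in $X$ then $p$ and $z$ are in-neighbors of
  $X$. If only $p$ is in $X$ then $q$ and one of $f$ and $z$ are in-neighbors.
  If both are in $X$ then $z$ is an in-neighbor, and so is $f$ if the literal is
  true, or $w$ if it is false.
\end{proof}

We now define a graph $G_k=G_k(\Pi)$. Take a copy $K$ of $Q_n$, where
$n=2k+1+|S|$, and denote its vertex set by $R$. Choose in $R$ the root $r$, a set
$L$ of $k-2$ vertices and the set $S$ of sources, pairwise disjoint. The graph
$G_k$ contains the underlying graph of $K$, the vertices and edges of $M$, and
an edge in place of each arc that leaves a source. Every other arc $uu'$ of $M$
is replaced by a triangle on three new vertices $a,b,c$ together with the edges
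\[
  ua,\quad u'a,\quad u'b,\quad u'c.
\]
Finally, we join each vertex of $L$ to every vertex outside $R$. The graph $G_k$
is simple, and $r$ has no neighbor outside $R$.

The triangle plays the role of the parallel edges in \cite[Proposition 1]{DdG}.
Its three edges to $u'$ provide only one in-neighbor, and this forces the
direction of $ua$.
\begin{prop}\label{undirected}
  The graph $G_k$ has a rooted $k$-connected orientation if and only if $M$ has
  a good orientation.
\end{prop}
\begin{proof}
  Let $D$ be a rooted $k$-connected orientation of $G_k$. Every nonempty vertex
  set disjoint from $R$ has at least $k$ in-neighbors in $D$, and hence at least
  two outside $L$. For the triangle of an arc $uu'$ these must be $u$ and $u'$.
  So $ua$ is directed towards $a$.

  Orient the edges of $M$ as in $D$. Let $X$ be a nonempty subset of $T$, and
  let $Y$ be the union of $X$ and the triangles of all arcs whose head is in
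  $X$. Let $y \notin L$ be an in-neighbor of $Y$ in $D$. If $y$ belonged to the
  triangle of an arc $uu'$, then $u' \notin X$, and the arc from $y$ to $Y$
  could only be $au$. This has just been excluded. Hence
  $y \in (S \cup T) \setminus X$. Either $y$ sends an arc to $X$ in $D$, or it
  is the tail of an arc of $M$ whose head is in $X$. In both cases $y$ is an
  in-neighbor of $X$ in the orientation of $M$. This orientation is therefore
  good.

  Conversely, take a good orientation of $M$. We obtain an orientation $D$ of
  $G_k$ by orienting the edges of $M$ in the same way, the edges inside $R$ as
  in $K$, and the edges with one end in $R$ away from $R$. For the triangle of
  an arc $uu'$ we use the arcs
  \[
    ua,\quad u'a,\quad ab,\quad u'b,\quad ac,\quad bc,\quad cu'.
  \]
  Let $Y$ be a nonempty vertex set avoiding $r$. If $Y$ meets $R$ then
  $\mu_D(Y) \geq \mu_K(Y \cap R) \geq k$. Otherwise all the vertices of $L$ are
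  in-neighbors of $Y$, and we need two more.

  If $Y \cap T=\emptyset$, choose a triangle that meets $Y$, and take its first
  vertex in $Y$ in the order $a,b,c$. This vertex has two in-neighbors outside
  $Y \cup L$.

  Otherwise $X=Y \cap T$ has two in-neighbors $u_1$ and $u_2$ in the orientation
  of $M$, and they are not in $Y$. In $D$, each $u_i$ is joined to a vertex
  $u'_i \in X$ by an arc or by the dipath $u_i a c u'_i$ through a triangle. The
  two dipaths avoid $L$ and have no common vertex outside $X$. On each of them,
  the vertex preceding the first vertex of $Y$ is an in-neighbor of $Y$. Thus
  $\mu_D(Y) \geq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rootTheo}]
  The problem belongs to NP, since a given orientation can be checked by
  maximum flow computations. For fixed $k$, the size of $G_k(\Pi)$ is linear in
  $m$. By Propositions \ref{mixed} and \ref{undirected}, this graph has a rooted
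  $k$-connected orientation if and only if $\Pi$ is satisfiable. The result
  follows from Theorem \ref{gap}.
\end{proof}

\end{document}
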